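\documentclass[twocolumn,showpacs]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Exact Impedance and Optimal Shapes for Eddy Current
Landau-Lifshitz-Gilbert Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eddy current damping impedance of a uniformly magnetized conductor
is obtained for arbitrary shape, with surface charges and the skin effect
included. The formula of Sivasubramanian, Widom and Srivastava is found
to be an upper bound on the damping. We then prove three sharp limits on
the damping along a given direction. At fixed volume the unique maximum
belongs to a prolate spheroid of axis ratio $1.28$, which exceeds the
sphere by $1.7\%$. At fixed projected area the limit is set by a long
round wire, and at fixed transverse width by a flat film. The limits
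hold for all shapes and at all quasi-static frequencies.
\end{abstract}

\pacs{76.50.+g, 75.78.-n, 41.20.Gz}

\maketitle

A single domain ferromagnet with uniform magnetization ${\bf M}$ and
energy ${\cal U}$ moves according to the Landau-Lifshitz-Gilbert
equation\cite{LL,Gilbert}
\begin{equation}
\dot{\bf M}=\gamma\,{\bf M}\times
\left({\bf H}-\frac{\delta{\cal U}}{\delta{\bf M}}+{\bf h}\right).
\end{equation}
For a time dependence $e^{-i\zeta t}$, the damping field ${\bf h}$
defines an impedance ${\sf Z}$ and a transport tensor
$\boldsymbol\tau$,
\begin{equation}
{\bf h}=-{\sf Z}(\zeta)\cdot\dot{\bf M},\qquad
\boldsymbol\tau(\omega)=\RE{\sf Z}(\omega+i0^+).
\end{equation}
The dimensionless Gilbert tensor is
$\boldsymbol\alpha=|\gamma{\bf M}|\boldsymbol\tau$. We are concerned
with the part of ${\sf Z}$ due to eddy currents. For a sample of
conductivity $\sigma$ filling a volume $\Omega$, Sivasubramanian, Widom
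and Srivastava\cite{SWS} proposed
\begin{equation}
{\sf Z}\simeq\frac{\sigma}{c^2}\av{{\sf 1}|{\bf L}|^2-{\bf LL}},\qquad
{\bf L}({\bf r})=\int_\Omega\frac{\bf R}{R^3}\,d^3{\bf r}',
\label{old}
\end{equation}
where ${\bf R}={\bf r}-{\bf r}'$ and $\av{\ldots}$ is the average over
the sample.

Eq.(\ref{old}) leaves out the surface charges that confine the currents
and the self inductance of these currents. It does reproduce two known
low frequency results. One is Lock's\cite{Lock} in-plane value
$\tau=4\pi^2\sigma d^2/3c^2$ for a film of thickness $d$, whose $d^2$
dependence is observed\cite{Li}. The other is
$\tau=32\pi^2\sigma a^2/45c^2$ for a sphere of radius $a$, derived by
Denisov {\it et al.}\cite{Denisov} after an earlier
estimate\cite{Martinez}. Other geometries have been treated
numerically\cite{Torres} or with an adjustable factor\cite{Schoen}.
The closest general result is a recent theorem in potential theory by
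Wang and Zhang\cite{WZ}: among bodies of given volume, only the sphere
maximizes $\av{|{\bf L}|^2}$. This settles the trace of Eq.(\ref{old}).
For the damping along a given direction it yields a bound of $3/2$ times
the value for the sphere. That bound is not sharp, and the sphere turns
out not to be the optimal shape.

Our aim is to replace Eq.(\ref{old}) by an exact formula and to find the
largest damping that any shape can produce. We assume quasi-static
Maxwell equations, a local Ohm's law with $\RE\sigma>0$, and insulating
nonmagnetic surroundings. The sample is bounded and has a Lipschitz
surface. It need not be convex or connected. Let $\Pi$ be the orthogonal
projection of vector fields on $\Omega$ onto those with no divergence
and no normal component at the surface. On such fields put
${\cal I}{\bf j}=\Pi\int_\Omega{\bf j}({\bf r}')\,d^3{\bf r}'/R$. Then,
for each real unit vector ${\bf m}$, the symmetric tensor ${\sf Z}$ obeys
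\begin{equation}
{\bf m}\cdot{\sf Z}\cdot{\bf m}=
\av{{\bf F}\cdot\left(\frac{c^2}{\sigma}-i\zeta{\cal I}\right)^{-1}
{\bf F}},
\label{Z}
\end{equation}
where ${\bf F}=\Pi({\bf m}\times{\bf L})$. Introduce the geometric tensor
\begin{equation}
{\bf m}\cdot{\sf\Lambda}\cdot{\bf m}=\av{|{\bf F}|^2}
=\min_\phi\av{|{\bf m}\times{\bf L}-\nabla\phi|^2}.
\label{Lam}
\end{equation}
With $1/\sigma_*=\RE[1/\sigma(\omega)]$, one has
\begin{equation}
\boldsymbol\tau(\omega)\le\frac{\sigma_*}{c^2}\,{\sf\Lambda}
\le\frac{\sigma_*}{c^2}\av{{\sf 1}|{\bf L}|^2-{\bf LL}}
\label{order}
\end{equation}
as quadratic forms, and the first relation is an equality at $\omega=0$.
For a Drude metal $\sigma_*$ is the dc conductivity.

The main results are three sharp bounds on ${\sf\Lambda}$. First, every
sample of volume $4\pi a^3/3$ satisfies
\begin{equation}
{\bf m}\cdot{\sf\Lambda}\cdot{\bf m}\le\frac{32\pi^2}{45}\,\Gamma a^2,
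\qquad \Gamma=\frac{(1-s)^{1/3}}{(1-2s/9)^2},
\label{vol}
\end{equation}
where $s$ is the unique root in $0<s<1$ of
\begin{equation}
\sum_{k=0}^\infty\frac{2s^k}{(2k+1)(2k+3)}=\frac{6}{9-2s}.
\label{root}
\end{equation}
This gives $s\simeq0.392$ and $\Gamma\simeq1.017$. Equality holds if and
only if the sample is the prolate spheroid with axis ${\bf m}$ and axis
ratio $(1-s)^{-1/2}\simeq1.28$. Second, if the shadow of the sample on a
plane normal to ${\bf m}$ has area $S$, then
\begin{equation}
{\bf m}\cdot{\sf\Lambda}\cdot{\bf m}\le2\pi S.
\label{area}
\end{equation}
Third, if the sample lies between two planes that are parallel to
${\bf m}$ and a distance $d$ apart, then
\begin{equation}
{\bf m}\cdot{\sf\Lambda}\cdot{\bf m}\le
\frac{\pi^2}{3}\,d\,\bigl(3d+\av{\ell}\bigr)\le\frac{4\pi^2}{3}\,d^2 .
\label{width}
\end{equation}
Here $\ell({\bf r})$ is the total thickness of metal on the line through
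${\bf r}$ normal to the planes. Long round wires approach equality in
Eq.(\ref{area}), and wide flat discs do so in Eq.(\ref{width}).

The reasoning rests on three facts. (i) Surface charges subtract a
gradient from the induced electric field, and self inductance adds a
reactance. Both can only lower the heating. (ii) The field ${\bf L}$ is a
sum of contributions from straight lines, and the mean square of each
contribution depends only on the amount of metal on the line. This is the
method of Wang and Zhang\cite{WZ}. (iii) Lines that lie in a common plane
obey quadratic sum rules, whatever the shape. A suitable combination of
these sum rules removes the anisotropy from the problem of
Eq.(\ref{vol}). The construction of that combination is the principal
new step.

We begin with the impedance. The magnetization has the vector potential
${\bf M}\times{\bf L}$, so that Ohm's law reads
\begin{equation}
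\frac{\bf j}{\sigma}=-\frac1c\,\dot{\bf M}\times{\bf L}
+\frac{i\zeta}{c^2}\int_\Omega\frac{{\bf j}({\bf r}')}{R}\,d^3{\bf r}'
-\nabla\Phi .
\end{equation}
Charge conservation requires $\Pi{\bf j}={\bf j}$. The null space of
$\Pi$ consists of the gradients. This explains the minimum in
Eq.(\ref{Lam}) and gives
\begin{equation}
\left(\frac{c^2}{\sigma}-i\zeta{\cal I}\right){\bf j}
=-c\,\Pi(\dot{\bf M}\times{\bf L}).
\end{equation}
The torque on a uniform magnetization is fixed by the sample average
${\bf h}$ of the Biot-Savart field of ${\bf j}$. Exchanging the two
volume integrals in this average, one finds
$c\,{\bf m}\cdot{\bf h}=\av{{\bf j}\cdot({\bf m}\times{\bf L})}$, and
Eq.(\ref{Z}) follows. The operator ${\cal I}$ is real, compact and
positive. In terms of its eigenvalues $I_n$ and real eigenfunctions
${\bf j}_n$, with $\av{|{\bf j}_n|^2}=1$,
\begin{equation}
{\bf m}\cdot{\sf Z}\cdot{\bf m}=\sum_n
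\frac{\av{{\bf j}_n\cdot{\bf F}}^2}{c^2/\sigma-i\zeta I_n}.
\end{equation}
Such expansions are familiar for eddy current
polarizabilities\cite{Ledger}. At real frequency each denominator has
real part $c^2/\sigma_*$, so its reciprocal has real part at most
$\sigma_*/c^2$. Together with the choice $\phi=0$ in Eq.(\ref{Lam}), this
proves Eq.(\ref{order}).

As an example, take an ellipsoid with semi-axes $a_i$ and demagnetizing
factors $N_i$, for which $L_i=4\pi N_ir_i$. With ${\bf m}$ along the third
axis, the field
\[
\frac{4\pi(1-N_3)}{a_1^2+a_2^2}\,(-a_1^2r_2,\ a_2^2r_1,\ 0)
\]
is solenoidal, is tangent to the surface, and has the same curl as
${\bf m}\times{\bf L}$. It therefore equals ${\bf F}$, and
\begin{equation}
\Lambda_{33}=\frac{16\pi^2}{5}\,(1-N_3)^2\,
\frac{a_1^2a_2^2}{a_1^2+a_2^2}.
\end{equation}
Eq.(\ref{old}) gives $16\pi^2(N_1^2a_1^2+N_2^2a_2^2)/5$ instead. For a
thin ribbon, $a_1\ll a_2\ll a_3$, one has $N_1a_1\simeq N_2a_2\simeq a_1$,
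and that value is too large by a factor of two.

To prepare for the bounds, let $\rho$ equal one in the sample and zero
outside. Following Ref.\cite{WZ}, define for each unit vector ${\bf e}$
\begin{equation}
v({\bf r},{\bf e})=\frac12\int_{-\infty}^\infty{\rm sgn}(\lambda)\,
\rho({\bf r}-\lambda{\bf e})\,d\lambda .
\label{v}
\end{equation}
This function is bounded and odd in ${\bf e}$. An overbar will denote the
average over ${\bf e}$. Polar coordinates give
${\bf L}=4\pi\,\overline{{\bf e}\,v}$.

On a line parallel to ${\bf e}$ that contains a length $\ell$ of metal,
$v$ rises from $-\ell/2$ to $\ell/2$. Its slope is one in the metal and
zero in the gaps. Hence
\begin{equation}
\int\rho\,v^2d\lambda=\frac{\ell^3}{12}
=\frac14\iint\rho\rho'\,|v-v'|\,d\lambda\,d\lambda' ,
\label{line}
\end{equation}
where $|v-v'|\le|\lambda-\lambda'|$. Integrate over parallel lines and
average over directions with an even weight $p({\bf e})\ge0$. This yields
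\begin{equation}
\av{\overline{p\,v^2}}\le\frac{1}{8\pi}
\av{\int_\Omega p({\bf R}/R)\,\frac{d^3{\bf r}'}{R}} .
\label{weight}
\end{equation}
The case $p=1$ is in Ref.\cite{WZ}. By the Riesz rearrangement inequality
and its strict form\cite{LiebLoss}, the sphere is the only body of given
volume that maximizes $\av{\int_\Omega d^3{\bf r}'/R}$. The maximum is
$8\pi a^2/5$. Thus
\begin{equation}
\av{\overline{v^2}}\le a^2/5,
\label{riesz}
\end{equation}
with equality only for a sphere.

The area bound is now quickly obtained. Write $\mu={\bf m}\cdot{\bf e}$
and $\eta=1-\mu^2$, and let $\perp$ mark the part of a vector normal to
${\bf m}$. Every unit vector ${\bf t}\perp{\bf m}$ has
$\overline{({\bf t}\cdot{\bf e})^2/\eta}=1/2$. The Schwarz inequality then
gives $|{\bf L}_\perp|^2\le8\pi^2\,\overline{\eta v^2}$. In
Eq.(\ref{weight}) with $p=\eta$ the kernel is $R_\perp^2/R^3$. Its
integral along a whole line parallel to ${\bf m}$ equals two. Therefore
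$\langle\overline{\eta v^2}\rangle\le S/4\pi$, and Eq.(\ref{area}) follows
from ${\bf m}\cdot{\sf\Lambda}\cdot{\bf m}\le\av{|{\bf L}_\perp|^2}$.

For a body of revolution about ${\bf m}$, the field
${\bf m}\times{\bf L}$ is azimuthal and is left unchanged by $\Pi$. In a
round wire of growing length, ${\bf L}_\perp\to2\pi{\bf r}_\perp$ away
from the ends, so that ${\bf m}\cdot{\sf\Lambda}\cdot{\bf m}\to2\pi S$.
For infinite prisms Eq.(\ref{area}) reduces to the Saint-Venant inequality
for torsional rigidity\cite{Polya}.

We turn to the volume bound. On expanding its right hand side,
Eq.(\ref{root}) becomes
\begin{equation}
\sum_{k=2}^\infty\left[\frac{3}{(2k+1)(2k+3)}
-\Bigl(\frac29\Bigr)^{k}\right]s^{k-1}=\frac1{45}.
\end{equation}
All the brackets are positive. The sum is below $0.0221$ at $s=0.39$ and
above $0.0229$ at $s=0.4$. The root is therefore unique, and
\begin{equation}
0.39<s<0.4 .
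\label{range}
\end{equation}

Divide lengths normal to ${\bf m}$ by $a(1-s)^{1/6}$ and lengths along
${\bf m}$ by $a(1-s)^{-1/3}$. The sample acquires the volume $4\pi/3$, and
the proposed optimal spheroid becomes the unit sphere. Until
Eq.(\ref{vol}) is proved, $\rho$ and $v$ refer to the rescaled sample.
Changing variables in the integral for ${\bf L}$, we find for the original
field
\begin{gather}
{\bf L}_\perp=4\pi a(1-s)^{7/6}\,\overline{{\bf K}v},
\label{scaled}\\
{\bf K}=g\,{\bf e}_\perp,\qquad g=(1-s\eta)^{-3/2}.\nonumber
\end{gather}
Put $C_k=4^{-k}\binom{2k}{k}$ and $G_k=(2k+1)C_k\eta^k$. Then
\begin{equation}
g=\sum_{k\ge0}s^kG_k,\quad \overline{G_k}=1,\quad
\eta G_k=\frac{2k+2}{2k+3}\,G_{k+1}.
\label{G}
\end{equation}
We also define
\begin{equation}
t_k=\sum_{j\ge k}\frac{2j+2}{2j+3}\,s^j,\qquad
b=\frac12\,\overline{\eta g}=\frac{t_0}{2}.
\end{equation}
The left hand side of Eq.(\ref{root}) equals $(1-s)t_0$, so
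\begin{equation}
b=\frac{3}{(9-2s)(1-s)},\qquad 0.59<b<0.61 .
\label{b}
\end{equation}
We shall show that every sample obeys
\begin{equation}
\av{|\overline{{\bf K}v}|^2}\le2b^2\av{\overline{v^2}} .
\label{key}
\end{equation}
By Eq.(\ref{riesz}) the right hand side is at most $2b^2/5$.
Eqs.(\ref{scaled}) and (\ref{b}) then give
$\av{|{\bf L}_\perp|^2}\le32\pi^2\Gamma a^2/45$, which implies
Eq.(\ref{vol}). Equality requires the rescaled sample to be a sphere.
Conversely, the unit sphere has $v={\bf r}\cdot{\bf e}$ and
$\overline{{\bf K}v}=b\,{\bf r}_\perp$, with mean square $2b^2/5$. The
original sample is then a body of revolution about ${\bf m}$, so equality
holds in Eq.(\ref{vol}). Only Eq.(\ref{key}) remains to be established.

Consider first the sum rules. For a unit vector ${\bf n}\ne\pm{\bf m}$,
write the directions normal to ${\bf n}$ as
${\bf e}={\bf e}_1\cos\theta+{\bf e}_2\sin\theta$, with ${\bf e}_1$ along
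the projection of ${\bf m}$. Let
$v_j=\int_0^{2\pi}v\,e^{-ij\theta}d\theta/2\pi$. Let $w$ be the complex
coordinate with axes ${\bf e}_1,{\bf e}_2$ in the plane through ${\bf r}$
normal to ${\bf n}$. Eq.(\ref{v}) gives
\begin{equation}
v_1=\int\frac{\rho'\,d^2w'}{2\pi(w-w')},\quad
v_3=\int\frac{(w-w')^*\rho'\,d^2w'}{2\pi(w-w')^2}.
\end{equation}
The integrals of $v_1^2$ and $v_1v_3$ over a plane section of the sample
are absolutely convergent integrals over triples of points. We symmetrize
them, as in Melnikov's treatment of the Cauchy kernel\cite{Melnikov}.
Three distinct points satisfy
\begin{equation}
\sum_{\rm cyclic}\frac{1}{(w_1-w_2)(w_1-w_3)}=0,
\end{equation}
so the first integral vanishes. Replace each $w_i$ in this identity by
$w_i-\epsilon w_i^*$ and differentiate at $\epsilon=0$. The result shows
that the second integral vanishes too. Summing over parallel planes,
\begin{equation}
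\av{v_1^2}=\av{v_1v_3}=0 .
\end{equation}
Let $\nu={\bf m}\cdot{\bf n}$. For any bounded real weights $W_2(\nu)$ and
$W_4(\nu)$, the quadratic form
\begin{equation}
{\cal B}(v)=\int\frac{d^2{\bf n}}{4\pi}\,
\RE\left(W_2\,v_1^2+2W_4\,v_1v_3\right)
\label{B}
\end{equation}
thus satisfies $\av{{\cal B}(v)}=0$ in every sample.

The weights we need are
\begin{align}
W_2&=(1-\nu^2)\sum_{k\ge0}(2k+1)X_k\,\nu^{2k},\label{W}\\
W_4&=(1-\nu^2)^2\sum_{k\ge0}(2k+1)(2k+3)(2k+5)T_k\,\nu^{2k},\nonumber
\end{align}
where
\begin{gather}
X_k=(k+1)s^k-2t_k,\qquad Y_k=t_k-(k+1)s^k,\nonumber\\
T_k=\sum_{j=0}^k\frac{Y_j}{(2j+3)(2j+5)} .
\end{gather}
The special value of $s$ makes $T_k$ tend to zero. Indeed, exchanging the
order of summation gives $T_\infty=t_0/6-2U$, where
\[
U=\sum_{j\ge0}\frac{(j+1)s^j}{(2j+3)(2j+5)}=\frac{(3-s)V-1}{4s}
\]
and $V=\sum_{j\ge0}s^j/(2j+3)=(1-s)^{-1}-t_0$. By Eq.(\ref{b}),
\begin{equation}
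6s\,T_\infty=(9-2s)\,t_0-\frac{6}{1-s}=0 .
\end{equation}

The size of the weights follows from Eq.(\ref{range}), which gives
$1.3<t_k/s^k<5/3$ for $k\ge1$. For these $k$,
\[
0<-Y_k<(k-0.3)s^k<\tfrac1{36}(2k+3)(2k+5)s^k .
\]
Since $T_\infty=0$, summing the tail gives $0<T_k<s^k/54$ for all
$k\ge0$. The sequence $(2k+1)(2k+3)(2k+5)(0.4)^k/(k+1)$ starts with
$15,\,21,\,16.8$ and decreases thereafter. The $k$th coefficient in the
series for $W_4$ is therefore positive and below $7(k+1)/18$.

As for $W_2$, we have $|X_0|=4b-1<1.44$ and $3|X_1|<4s<1.6$. For $k\ge2$,
$(2k+1)|X_k|<(2k+1)(k-1.6)s^k<1$. Using
$\sum\nu^{2k}=(1-\nu^2)^{-1}$ and $\sum(k+1)\nu^{2k}=(1-\nu^2)^{-2}$, we
conclude that
\begin{equation}
|W_2|\le\frac85,\qquad |W_4|\le\frac7{18}.
\label{Wb}
\end{equation}
The coefficients decay geometrically, so the series may be rearranged and
integrated term by term.

Next we evaluate ${\cal B}$ when one argument is linear in ${\bf e}$. The
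function $\boldsymbol\xi\cdot{\bf e}$ has first Fourier coefficient
$\boldsymbol\xi\cdot({\bf e}_1-i{\bf e}_2)/2$ and third coefficient zero.
The symmetric bilinear form belonging to Eq.(\ref{B}) therefore satisfies
\begin{gather}
2{\cal B}(\boldsymbol\xi\cdot{\bf e},f)
=\boldsymbol\xi\cdot\overline{{\bf K}'f},\label{bil}\\
{\bf K}'=\RE\left[({\bf e}_1-i{\bf e}_2)
(W_2e^{-i\theta}+W_4e^{-3i\theta})\right]_\chi ,\nonumber
\end{gather}
for every real odd function $f({\bf e})$. Here $[\ldots]_\chi$ is the
average over the circle of vectors ${\bf n}$ normal to ${\bf e}$. With a
suitable angle $\chi$ on that circle,
\[
\nu=\sqrt\eta\cos\chi,\qquad
q\equiv\sqrt{1-\nu^2}\,e^{i\theta}=\mu+i\sqrt\eta\sin\chi .
\]
By reflection symmetry ${\bf K}'$ lies in the plane of ${\bf e}$ and
${\bf m}$. It is determined by
\begin{align}
{\bf e}\cdot{\bf K}'&=[W_2\cos2\theta+W_4\cos4\theta]_\chi,
\label{comp}\\
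({\bf m}-\mu{\bf e})\cdot{\bf K}'&=
[(W_2\sin2\theta+W_4\sin4\theta)\IM q]_\chi .\nonumber
\end{align}
The averages of $\cos^{2k}\chi$ times $1$, $\sin^2\chi$ and $\sin^4\chi$
are $C_k$, $C_k/(2k+2)$ and $3C_k/[(2k+2)(2k+4)]$. With
$D_k=G_k-G_{k+1}$ and $E_k=\mu G_{k+1}/(2k+3)$, they give
\begin{align*}
[\nu^{2k}\RE q^2]_\chi&=\frac{D_k}{2k+1},\\
[\nu^{2k}\IM q\,\IM q^2]_\chi&=\frac{2E_k}{2k+1},\\
[\nu^{2k}\RE q^4]_\chi&=
\frac{(2k+3)D_k-(2k+7)D_{k+1}}{(2k+1)(2k+3)},\\
[\nu^{2k}\IM q\,\IM q^4]_\chi&=
4\,\frac{(2k+3)E_k-(2k+7)E_{k+1}}{(2k+1)(2k+3)} .
\end{align*}
Insert Eq.(\ref{W}) into Eq.(\ref{comp}), and use
$(2k+3)(2k+5)(T_k-T_{k-1})=Y_k$ with $T_{-1}=0$. Since $X_k+Y_k=-t_k$ and
$2X_k+4Y_k=-(2k+2)s^k$, Eq.(\ref{G}) yields
\begin{align*}
{\bf e}\cdot{\bf K}'&=\sum_k(X_k+Y_k)D_k=\eta g-2b,\\
({\bf m}-\mu{\bf e})\cdot{\bf K}'&=\sum_k(2X_k+4Y_k)E_k=-\mu\eta g .
\end{align*}
These two relations state that
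\begin{equation}
{\bf K}'={\bf K}-2b\,{\bf e}.
\label{match}
\end{equation}

At each point of the sample we now split
$v=\boldsymbol\xi\cdot{\bf e}+f$, with
$\boldsymbol\xi=3\,\overline{{\bf e}\,v}$. The remainder $f$ contains only
spherical harmonics of odd degree $l\ge3$. Writing
$\Delta=\overline{f^2}$ and using Eqs.(\ref{bil}) and (\ref{match}),
\begin{gather*}
\overline{v^2}=\tfrac13|\boldsymbol\xi|^2+\Delta,\qquad
\overline{{\bf K}v}=b\,\boldsymbol\xi_\perp+\overline{{\bf K}f},\\
{\cal B}(v)=\tfrac b2|\boldsymbol\xi_\perp|^2
-\tfrac b3|\boldsymbol\xi|^2
+\boldsymbol\xi\cdot\overline{{\bf K}f}+{\cal B}(f).
\end{gather*}
All terms containing $\boldsymbol\xi$ cancel in the combination
\begin{multline}
2b^2\,\overline{v^2}-|\overline{{\bf K}v}|^2+2b\,{\cal B}(v)\\
=2b^2\Delta-|\overline{{\bf K}f}|^2+2b\,{\cal B}(f).
\label{ident}
\end{multline}

Two estimates show that the right hand side is not negative. Since
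$\overline{{\bf e}f}=0$, we may replace $g$ by $g-1.58$ in
$\overline{{\bf K}f}$. As $1\le g<2.16$, the Schwarz inequality for the
component along $\overline{{\bf K}f}$ gives
\begin{equation}
|\overline{{\bf K}f}|^2\le\tfrac13(0.58)^2\Delta\le0.113\,\Delta .
\end{equation}
Next let $\Delta_j$ be the average of $|f_j|^2$ over ${\bf n}$. By the
addition theorem, a harmonic of odd degree $l$ contributes to $\Delta_1$
its mean square multiplied by
\[
\int_0^{2\pi}P_l(\cos\theta)\cos\theta\,\frac{d\theta}{2\pi}
=C_{(l-1)/2}\,C_{(l+1)/2},
\]
and different degrees do not mix. This factor decreases with $l$ and
equals $3/16$ at $l=3$. Thus $\Delta_1\le3\Delta/16$. Bessel's inequality
on each circle gives $\Delta_1+\Delta_3\le\Delta/2$, whence
$\Delta_1\Delta_3\le15\Delta^2/256$. With Eq.(\ref{Wb}),
\begin{equation}
|{\cal B}(f)|\le\left(\frac85\cdot\frac3{16}
+\frac79\cdot\frac{\sqrt{15}}{16}\right)\Delta\le0.49\,\Delta .
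\end{equation}
Because $b>0.59$, we have $2b(b-0.49)>0.118>0.113$. The right hand side
of Eq.(\ref{ident}) is therefore nonnegative at every point. Averaging
over the sample removes ${\cal B}(v)$ and leaves Eq.(\ref{key}). This
completes the proof of Eq.(\ref{vol}).

For the width bound, choose units with $d=1$. Let the sample lie in the
slab $0<z<1$, with ${\bf m}$ along the $x$ axis. Put
$u=\int_\Omega d^3{\bf r}'/4\pi R$, so that
${\bf m}\times{\bf L}=4\pi(0,\partial_zu,-\partial_yu)$. From now on $v$
stands for $v({\bf r},{\bf e}_z)$ in the unscaled sample. A hat denotes
the Fourier transform in $(x,y)$ with wave vector ${\bf k}$, and a prime
on a function denotes $\partial_z$. Then
\begin{equation}
-\hat u''+k^2\hat u=\hat\rho,\qquad \hat v'=\hat\rho,
\label{ode}
\end{equation}
with $\hat u'(0)=k\hat u(0)$, $\hat u'(1)=-k\hat u(1)$ and
$\hat v(1)=-\hat v(0)=\hat\ell/2$. The function
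\[
\psi=\hat v+\hat u'=\frac12\int_0^1{\rm sgn}(z-z_1)
\bigl(1-e^{-k|z-z_1|}\bigr)\hat\rho(z_1)\,dz_1
\]
satisfies $\psi'=k^2\hat u$. In Eq.(\ref{Lam}) we try
$\hat\phi=-4\pi ik_y\psi/k^2$. This is admissible, since
$|\psi|\le\min(1,k)\int_0^1|\hat\rho|\,dz$ and
$\partial_z\phi=-4\pi\partial_yu$ make $\phi$ and $\nabla\phi$ square
integrable over the slab. The field
${\bf A}=(\nabla\phi-{\bf m}\times{\bf L})/4\pi$ then takes the form
\begin{equation}
{\bf A}=v\,{\bf e}_y-{\bf Q},\qquad
\hat{\bf Q}=\frac{k_x\psi}{k^2}\,(-k_y,k_x,0).
\end{equation}

Integrate $v^2=|{\bf A}|^2+|{\bf Q}|^2+2{\bf A}\cdot{\bf Q}$ over the
slab. In the empty part of the slab use
$|{\bf A}|^2+|{\bf Q}|^2\ge v^2/2$ and $|v|\le\ell/2$. In the metal drop
$|{\bf Q}|^2$ and use Eq.(\ref{line}). The outcome is
\begin{multline}
\int_\Omega|{\bf A}|^2d^3{\bf r}\le
\iint\left[\frac{\ell^3}{12}+\frac{(1-\ell)\ell^2}{8}\right]dx\,dy\\
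-2\int_{\rm slab}{\bf A}\cdot{\bf Q}\,d^3{\bf r}.
\label{slab}
\end{multline}
A single wave vector contributes $(k_x/k)^2J$ to the last integral, where
$J=-\RE\int_0^1\hat u'^*\psi\,dz$. Put
$\beta=[\hat u(0)+\hat u(1)]/2$ and
$\kappa=\int_0^1\hat u\,dz-\beta$. Eq.(\ref{ode}) gives
$\hat\ell=k^2(\beta+\kappa)+2k\beta$, and an integration by parts gives
\begin{multline}
J=\frac k2|\hat u(1)-\hat u(0)|^2+k^2\int_0^1|\hat u-\beta|^2dz\\
+k^2\RE(\beta^*\kappa).
\end{multline}
Only the last term can be negative. To control it, multiply the first of
Eqs.(\ref{ode}) by
\[
\vartheta(z)=\frac{\cosh k(z-\frac12)}{2k\sinh(k/2)}-\frac1{k^2}
=\sum_{n\ne0}\frac{e^{2\pi inz}}{4\pi^2n^2+k^2}
\]
and integrate by parts twice. With $\vartheta_0=\vartheta(0)>0$, the
result is
$\Theta\equiv\int_0^1\vartheta\hat\rho\,dz=2k\vartheta_0\beta-\kappa$.
Hence
\begin{equation}
J\ge k^2\bigl(2k\vartheta_0|\beta|^2-|\beta||\Theta|\bigr)
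\ge-\frac{k|\Theta|^2}{8\vartheta_0}.
\end{equation}
The Fourier series shows that $\vartheta$ has zero mean and that
$\int_0^1\vartheta^2dz\le\vartheta_0/(4\pi^2+k^2)
\le\vartheta_0/(4\pi k)$. By the Schwarz inequality,
$J\ge-(32\pi)^{-1}\int_0^1|\hat\rho-\hat\ell|^2dz$. Parseval's theorem and
$\int_0^1(\rho-\ell)^2dz=\ell(1-\ell)$ now turn Eq.(\ref{slab}) into
\begin{multline}
\int_\Omega|{\bf A}|^2d^3{\bf r}\le\frac{\Omega}{12}\\
-\iint\ell(1-\ell)\left(\frac{2-\ell}{24}-\frac1{16\pi}\right)dx\,dy .
\end{multline}
The last factor exceeds $1/48$. Thus
$\av{|{\bf A}|^2}\le(3+\av{\ell})/48$. Multiplying by $16\pi^2$ and
restoring $d$ gives Eq.(\ref{width}).

Finally we treat a thin film of finite extent, namely a disc of thickness
$d=1$ and large radius $r_0$. Let $\Psi=\varphi(x/r_0,y/r_0)\,z(1-z)/2$,
where $\varphi$ is smooth and vanishes near the rim. The field
${\bf J}=\nabla\times(\Psi{\bf e}_x)$ satisfies $\Pi{\bf J}={\bf J}$. From
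$\av{|{\bf F}-4\pi{\bf J}|^2}\ge0$ and an integration by parts,
\begin{equation}
\frac{\Lambda_{xx}}{16\pi^2}\ge
\av{2\Psi+2u\,\partial_x^2\Psi-(\partial_y\Psi)^2-(\partial_z\Psi)^2}.
\end{equation}
Since $u=O(r_0)$, the right hand side tends to
$\av{2\varphi-\varphi^2}/12$ as $r_0\to\infty$. Letting $\varphi$ approach
one shows that Eq.(\ref{width}) is sharp.

The component normal to the disc can also be found. By axial symmetry
$\Lambda_{zz}$ is the mean square of the radial part $L_r$ of ${\bf L}$.
In the variables $(x,y)/r_0$, the thickness enters the Fourier transform
of this part through $\int_0^de^{-k|z-z_1|/r_0}dz_1$, which increases to
$d$. So $L_r$ tends in mean square to the field of a uniformly charged
flat disc, $4d\,[{\rm K}(p)-{\rm E}(p)]/p$. Here ${\rm K}$ and ${\rm E}$
are the complete elliptic integrals of modulus $p=r/r_0$. The function
$2({\rm K}-{\rm E})^2/p$ is the derivative of
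${\rm E}^2-(1-p^2){\rm K}^2$, which rises from zero to one. Hence
$\Lambda_{zz}\to16d^2$. For a wide disc with normal ${\bf n}$,
\begin{equation}
\boldsymbol\tau(0)\to\frac{\sigma d^2}{c^2}
\left[\frac{4\pi^2}{3}({\sf 1}-{\bf nn})+16\,{\bf nn}\right].
\label{disc}
\end{equation}
The normal component is zero for the infinite film of Ref.\cite{SWS}. If
the low frequency limit is taken first, as here, it is the largest of the
three, because the fringing field of the rim extends over the whole disc.

In summary, the eddy current impedance of a single domain is given by
Eq.(\ref{Z}), and its dissipative part is limited by the geometric tensor
${\sf\Lambda}$. Eqs.(\ref{vol}), (\ref{area}) and (\ref{width}) give the
best possible constants for a component of ${\sf\Lambda}$ in terms of a
volume, an area and a length. No patterning or roughening within a layer
can raise the in-plane damping above the value for the full film. For a
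particle, the largest damping along one direction belongs to a slightly
elongated spheroid. Circular precession measures the mean of two
components. We have not determined the optimal shape for that mean, but
by Eq.(\ref{vol}) its maximum lies between $1$ and $\Gamma\simeq1.017$
times the low frequency value for the sphere. Within the stated
assumptions, a measured damping above these limits must come from a
mechanism other than eddy currents in the sample.

\end{document}
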